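\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\av}[1]{\langle#1\rangle}

\title{Average site perimeter of directed animals,\\ one row at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bacher's formul\ae{} for the total number of adjacent
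sites, loops and neighbours in the directed animals of a given area. It covers
every one-line source on the full, half, cylindrical and rectangular square
lattices, and extends to the triangular lattices. The two sides of the main
identity are shown to obey the same recurrence when the bottom row of the
animal is deleted. This comes down to listing the three ways of placing hard
particles on two consecutive positions.
\end{abstract}

\section{Introduction}

A \emph{directed animal} on an oriented graph is a finite set of vertices,
called \emph{sites}, each of which can be reached from a prescribed subset,
the \emph{source}, without leaving the set. Its \emph{area} is its number of
sites. A vertex that can be added to it to form a larger animal with the same
source is a \emph{neighbour}, and the number of neighbours is the \emph{site
perimeter}.

There are two classical ways of counting these animals by area on the square
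lattice. Dhar \cite{dhar82,dhar83} related them to a gas of hard particles, an
approach continued by Bousquet-M\'elou \cite{bousquet} and by Le~Borgne and
Marckert \cite{marckert}. Viennot \cite{viennot} viewed them as heaps of
dominoes. Neither method has produced the joint distribution of area and
perimeter.

Averages are more accessible. With a gas model, Bousquet-M\'elou
\cite{bousquet} found the average number of \emph{loops}, that is, of sites
having both their parents in the animal. Conway \cite{conway} conjectured a
formula for the average perimeter. Bacher \cite{bacher} proved it, along with a
conjecture of Le~Borgne on strips, by means of a theorem valid for any one-line
source, with or without walls (Theorem~\ref{thm:square} below). The difficult
part is to count pairs of \emph{adjacent} sites, that is, of consecutive sites
in a row. For this, Bacher develops two factorizations of marked heaps,
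introduces eight families of ``almost strict'' marked heaps, and links them by
four bijections. We know of no other proof of his theorem.

\bigskip

The proof given here uses no heaps and no auxiliary family of marked objects.
Bacher's main identity says that a certain sum over all the rows of an animal
has the same generating function as an expression built from the source alone.
We check that this expression satisfies the recurrence obtained by deleting the
bottom row. The check requires one linear relation between area generating
functions, which is visible on two positions of Dhar's gas. Everything needed
for the theorem, including the link with the gas, is proved below. Unlike
Bacher's, the argument is not bijective.

Several ingredients are borrowed. The row recurrence goes back to
\cite{nadal,dhar83}. Proposition~\ref{prop:gas} is Dhar's correspondence (see
also \cite{bousquet,marckert}), and is a form of Viennot's inversion lemma. The
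count of neighbours in Section~\ref{sec:perimeter} and the rearrangement
\eqref{eq:sum} are Bacher's, and the passage from position $q+2$ to position
$q+3$ in Lemma~\ref{lem:W} has a counterpart in his bijections. Local
probabilities akin to \eqref{eq:cap} are computed for infinite random animals by
H\'enard, Maurel-Segala and Singh \cite{henard}. Our contribution is the
recurrence \eqref{eq:step}, its triangular analogue, and their use in place of
the bijections.

\bigskip

Section~\ref{sec:gas} deals with animals counted by area.
Section~\ref{sec:results} contains the theorem, its proof, and the extension to
triangular lattices. In Section~\ref{sec:example} we recover Conway's formula.

\section{Directed animals and hard particles}\label{sec:gas}

\subsection{Definitions}

The set $Q$ of \emph{positions} is either an interval of $\bZ$, finite or not,
with at least two elements, or $\bZ/m\bZ$ with $m\geq4$ even.\footnote{This
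leaves out only two degenerate graphs: the strip of width~1, which has no
edges, and the cylinder of width~2, where the two children of a vertex
coincide. Theorem~\ref{thm:square} does not hold as stated for either.} The
\emph{square lattice} over $Q$ has an edge from $(q,i)\in Q\times\bN$ to each of
its \emph{children} $(q\pm1,i+1)$ that lies in $Q\times\bN$. We obtain in this
way the full, half, rectangular and cylindrical lattices.

A finite set $S\subseteq Q$ is \emph{aligned} if its elements have the same
parity. We write $N(S)$ for the set of positions of $Q$ of the form $q\pm1$ with
$q\in S$.

\begin{definition}
An \emph{animal} is a sequence $A=(S_0,S_1,\dotsc)$ of aligned sets, its
\emph{rows}, which are eventually empty and satisfy $S_{i+1}\subseteq N(S_i)$.
Its sites are the pairs $(q,i)$ with $q\in S_i$, its area $\abs A$ is their
number, and its source is $S_0$. For $S$ aligned, $A_S$ and $A_{[S]}$ are the
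sums of $t^{\abs A}$ over the animals whose source is, respectively, equal to
$S$ and included in $S$.
\end{definition}

All generating functions are formal power series in $t$. In each identity of
Sections \ref{sec:gas} and~\ref{sec:results}, the coefficient of $t^n$ involves
only positions within a bounded distance of the source. An infinite $Q$ may
therefore be replaced by a long enough finite interval, and \emph{we assume in
the proofs that $Q$ is finite}.

We have $A_\varnothing=1$, and deleting the bottom row gives
\begin{equation}\label{eq:row}
A_S=t^{\abs S}A_{[N(S)]}=t^{\abs S}\sum_{T\subseteq N(S)}A_T.
\end{equation}

\begin{lemma}\label{lem:unique}
Let series $c_S$ be given. A family $(F_S)$ that satisfies
$F_S=c_S+t^{\abs S}\sum_{T\subseteq N(S)}F_T$ for all nonempty aligned $S$ is
determined by $F_\varnothing$.
\end{lemma}

\begin{proof}
If two solutions with the same $F_\varnothing$ agree modulo $t^n$, the
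recurrence shows that they agree modulo $t^{n+1}$.
\end{proof}

\subsection{The gas}

A \emph{configuration} is a set $I\subseteq Q$, the positions of the particles,
with no two consecutive elements. The \emph{mean} of a function $h$ of the
configuration is
\[
\av h=\frac{\sum_I h(I)\,z^{\abs I}}{\sum_I z^{\abs I}},
\qquad\text{where } z=-\frac t{1+t}.
\]
The denominator has constant term~1, so this is a power series. The value of
$z$ is chosen so that
\begin{equation}\label{eq:z}
-z=t(1+z)=t(1+t)(1+z)^2.
\end{equation}
Let $x_q$ be $-1$ if $q\in I$ and $0$ otherwise, so that $y_q=1+x_q$ is the
indicator of $q\notin I$. Put $x_S=\prod_{q\in S}x_q$ and
$y_S=\prod_{q\in S}y_q$. Expanding the product gives
$y_S=\sum_{T\subseteq S}x_T$.

\begin{proposition}\label{prop:gas}
For every aligned set $S$, we have $A_S=\av{x_S}$.
\end{proposition}

\begin{proof}
Both $x_S$ and $y_{N(S)}$ vanish unless $I$ avoids $N(S)$. Among the
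configurations that do, fix $I\setminus S$; then $I\cap S$ is an arbitrary
subset of $S$. Summing over this subset with weight $z^{\abs{I\cap S}}$ gives
$(-z)^{\abs S}$ for $x_S$ and $(1+z)^{\abs S}$ for $y_{N(S)}$. By \eqref{eq:z},
\[
\av{x_S}=t^{\abs S}\av{y_{N(S)}}=t^{\abs S}\sum_{T\subseteq N(S)}\av{x_T}.
\]
This is the recurrence \eqref{eq:row}, and $\av{x_\varnothing}=1$, so
Lemma~\ref{lem:unique} applies.
\end{proof}

On the square lattice, the gas is needed only for the next lemma.

\begin{lemma}\label{lem:local}
Let $S$ be aligned, $q\in S$ and $U=N(S)$. Then
\begin{align}
\sum_{q+1\in T\subseteq U}A_{T\cup\{q+3\}}
  &=t\sum_{T\subseteq U}A_{T\cup\{q+3\}}
  &&\text{if }q+3\in Q\setminus U;\label{eq:side}\\
\sum_{q+1\in T\subseteq U}A_T
  &=t(1+t)\sum_{T\subseteq U}A_T
  &&\text{if }q+2\in S.\label{eq:cap}
\end{align}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:gas}, the identity \eqref{eq:side} reads
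$\av{x_{q+1}h}=t\av{y_{q+1}h}$, with $h=x_{q+3}\,y_{U\setminus\{q+1\}}$. Fix $I$
outside $\{q,q+1\}$, which determines $h$. If $h\neq0$, there is no particle at
$q-1$ or $q+2$, so $I$ can be completed by $\varnothing$, $\{q\}$ or $\{q+1\}$.
The weighted sum over these completions is $-z$ for $x_{q+1}$ and $1+z$ for
$y_{q+1}$. We conclude by \eqref{eq:z}.

Likewise, \eqref{eq:cap} reads $\av{x_{q+1}h}=t(1+t)\av{y_{q+1}h}$, with
$h=y_{U\setminus\{q+1\}}$. Fix $I$ outside $\{q,q+1,q+2\}$. If $h\neq0$, there
is no particle at $q-1$ or $q+3$, so $I$ can be completed by $\{q+1\}$ or by any
subset of $\{q,q+2\}$. The two sums are now $-z$ and $(1+z)^2$, and
\eqref{eq:z} applies again.
\end{proof}

\section{Adjacent sites, loops and neighbours}\label{sec:results}

\subsection{Notation and statement}

For a finite set $S$ of positions, let
\[
j(S)=\#\{q\in S: q+2\in S\},\qquad
\partial S=\{q\in S: q+2\in Q\setminus S\}.
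\]

\begin{definition}\label{def:parameters}
Let $A=(S_0,S_1,\dotsc)$ be an animal whose source is included in an aligned set
$S$. We consider the following parameters:
\begin{itemize}
\item $j(A)=\sum_ij(S_i)$, the number of pairs of \emph{adjacent
sites};\footnote{On the cylinder of width~4, two sites in one row are adjacent
on both sides, and count twice.}
\item $\ell(A)$, the number of \emph{loops}, that is, of pairs $(q,i)$ with
$q,q+2\in S_i$ and $q+1\in S_{i+1}$;
\item $p_e(A)$, the number of \emph{external $S$-neighbours}: these are the
vertices outside $A$ that lie in $S\times\{0\}$ or are children of a site,
including children whose position is outside $Q$;
\item $p_i(A)$, the number of \emph{internal $S$-neighbours}, which are the
external ones with position in $Q$;
\item $m(A)$, the number of sites $(q,i)$ with $q+2\in Q$;
\item $e(A)$, the number of sites $(q,i)$ with $q-1\notin Q$ or $q+1\notin Q$.
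\end{itemize}
Let $J_S=\sum_Aj(A)t^{\abs A}$, the sum being over the animals of source $S$,
and define $L_S$, $P^e_S$, $P^i_S$, $M_S$, $E_S$ in the same way from the other
five parameters. With the subscript $[S]$, the sum is over the animals whose
source is included in $S$. Finally, let
\[
W_S=\sum_{q\in\partial S}A_{S\cup\{q+2\}},\qquad
W_{[S]}=\sum_{q\in\partial S}\ \sum_{q\in T\subseteq S}A_{T\cup\{q+2\}}.
\]
\end{definition}

\begin{theorem}[Bacher]\label{thm:square}
On the full, half, cylindrical and rectangular square lattices, every aligned
set $S$ satisfies
\begin{align}
J_{[S]}&=\frac{tM_{[S]}-W_{[S]}}{1+t},&
J_S&=\frac{tM_S+j(S)A_S-W_S}{1+t},\label{eq:J}\\
L_{[S]}&=t(1+t)J_{[S]},&
L_S&=t(1+t)J_S,\label{eq:L}\\
P^e_{[S]}&=\abs SA_{[S]}+tA_{[S]}'-J_{[S]},&
P^e_S&=\abs SA_S+tA_S'-J_S,\label{eq:Pe}\\
P^i_{[S]}&=P^e_{[S]}-E_{[S]},&
P^i_S&=P^e_S-E_S.\label{eq:Pi}
\end{align}
\end{theorem}

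\subsection{Site perimeters}\label{sec:perimeter}

Every site has two children, and $(q+1,i+1)$ is a child of two sites exactly
when $q,q+2\in S_i$. Together with $S\times\{0\}$, the children thus form a set
of $\abs S+2\abs A-j(A)$ vertices. This set consists of the sites of $A$ and its
external $S$-neighbours. Its elements with position outside $Q$ come from the
sites counted by $e(A)$, one from each. Hence
\[
p_e(A)=\abs S+\abs A-j(A),\qquad p_i(A)=p_e(A)-e(A).
\]
Multiplying by $t^{\abs A}$ and summing gives \eqref{eq:Pe} and \eqref{eq:Pi}.

\subsection{Adjacent sites and loops}

\begin{lemma}\label{lem:W}
Every aligned set $S$ satisfies
\begin{align}
W_{[S]}&=\sum_{T\subseteq S}\bigl(W_T-j(T)A_T\bigr),\label{eq:sum}\\
W_S&=t\abs{\partial S}A_S+t^{\abs S}W_{[N(S)]}.\label{eq:step}
\end{align}
\end{lemma}

\begin{proof}
The sum $\sum_{T\subseteq S}W_T$ has a term $A_{T\cup\{q+2\}}$ for each
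$T\subseteq S$ and $q\in\partial T$. The terms with $q+2\notin S$ add up to
$W_{[S]}$. In the others, $T'=T\cup\{q+2\}$ is a subset of $S$, and each
$T'\subseteq S$ occurs $j(T')$ times. This proves \eqref{eq:sum}.

Now let $U=N(S)$ and $q\in\partial S$. If $q+1\notin\partial U$, then
$N(S\cup\{q+2\})=U$, and \eqref{eq:row} gives $A_{S\cup\{q+2\}}-tA_S=0$. If
$q+1\in\partial U$, then $N(S\cup\{q+2\})$ has the one further element $q+3$,
and \eqref{eq:row} and \eqref{eq:side} give
\[
A_{S\cup\{q+2\}}-tA_S
=t^{\abs S+1}\sum_{T\subseteq U}A_{T\cup\{q+3\}}
=t^{\abs S}\sum_{q+1\in T\subseteq U}A_{T\cup\{q+3\}}.
\]
The last sum is the term of $W_{[U]}$ indexed by $q+1$. Every $r\in\partial U$
arises in this way: since $r+2\in Q\setminus U$, we have $r+1\in Q\setminus S$,
so $r\in U$ forces $r-1\in\partial S$. Summing over $q\in\partial S$ proves
\eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
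It remains to prove \eqref{eq:J} and \eqref{eq:L}. Put
\[
f(S)=t\abs{\partial S}-j(S),\qquad F_S=tM_S-(1+t)J_S.
\]
The row $S_i$ contributes $j(S_i)+\abs{\partial S_i}$ to $m(A)$. Therefore $F_S$
is the sum of $t^{\abs A}\sum_if(S_i)$ over the animals of source $S$, and
deleting the bottom row gives
\[
F_S=f(S)A_S+t^{\abs S}\sum_{T\subseteq N(S)}F_T.
\]
By Lemma~\ref{lem:W}, the series $G_S=W_S-j(S)A_S$ obey the same recurrence:
\[
G_S=f(S)A_S+t^{\abs S}W_{[N(S)]}
   =f(S)A_S+t^{\abs S}\sum_{T\subseteq N(S)}G_T.
\]
Since $F_\varnothing=G_\varnothing=0$, Lemma~\ref{lem:unique} gives $F_S=G_S$,
which is the formula for $J_S$. Summing it over the subsets of $S$ and using
\eqref{eq:sum} gives the formula for $J_{[S]}$.

For the loops, fix the rows $S_0,\dotsc,S_i$ and a position $q$ with
$q,q+2\in S_i$. The higher rows form an arbitrary animal with source
$T\subseteq N(S_i)$, and $(q,i)$ is a loop exactly when $q+1\in T$. By
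\eqref{eq:cap}, these data contribute $t(1+t)$ times as much to $L$ as to $J$.
Summing over them proves both identities \eqref{eq:L}.
\end{proof}

\subsection{Triangular lattices}

Bacher also gives triangular versions of \eqref{eq:J} and \eqref{eq:L}, and
they follow by the same method. The \emph{triangular lattice} has the additional
edges $(q,i)\to(q,i+2)$, so the condition on the rows becomes
$S_{i+1}\subseteq N(S_i)\cup S_{i-1}$, with $S_{-1}=\varnothing$. The parameters
$j$, $\ell$ and $m$ keep their definitions, and we write $\cA$, $\cJ$, $\cL$,
$\cM$, $\cW$ for the analogues of $A$, $J$, $L$, $M$, $W$.

\begin{theorem}[Bacher]\label{thm:triangular}
On the triangular lattices, every aligned set $S$ satisfies
\begin{align*}
\cJ_{[S]}&=\frac{t\cM_{[S]}-\cW_{[S]}}{1+t},&
\cJ_S&=\frac{t\cM_S+j(S)\cA_S-\cW_S}{1+t},\\
\cL_{[S]}&=t\cJ_{[S]},&\cL_S&=t\cJ_S.
\end{align*}
\end{theorem}

\begin{proof}
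The recurrence must now remember two rows. Let $S$ and $V$ be aligned sets of
opposite parities, possibly empty. Let $\cA_{S,V}$ count the sequences of rows
with $S_{-1}=V$ and $S_0=S$, where $V$ is left out of the area and of the other
parameters. With $U=N(S)\cup V$ and $B=S\cup U$, we have
\[
\cA_{S,V}=t^{\abs S}\sum_{T\subseteq U}\cA_{T,S}.
\]
Lemma~\ref{lem:unique} holds for recurrences of this shape: after two steps,
every unknown except the one indexed by $(\varnothing,\varnothing)$ carries a
factor $t$.

In this proof, means are taken with $z=-t$. If $T$ is aligned and $h$ depends
only on $I\setminus T$, removing the particles of $T$ gives
\begin{equation}\label{eq:remove}
\av{x_Th}=t^{\abs T}\av{y_{T\cup N(T)}\,h}.
\end{equation}
In particular,
$\av{x_Sy_V}=t^{\abs S}\av{y_B}=t^{\abs S}\sum_{T\subseteq U}\av{x_Ty_S}$, and
hence $\cA_{S,V}=\av{x_Sy_V}$.

\medskip\noindent\emph{Loops.}
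If $q,q+2\in S$, then \eqref{eq:remove} gives
$\av{x_{q+1}y_{B\setminus\{q+1\}}}=t\av{y_B}$, that is,
$\sum_{q+1\in T\subseteq U}\cA_{T,S}=t\sum_{T\subseteq U}\cA_{T,S}$. Using this
in place of \eqref{eq:cap}, we obtain $\cL=t\cJ$ as before.

\medskip\noindent\emph{Adjacent sites.}
For any set $C$ of positions, put
\[
w_C=\sum_{q\in\partial C}x_{C\cup\{q+2\}}-j(C)x_C,\qquad
w_{[C]}=\sum_{r\in\partial C}x_rx_{r+2}\,y_{C\setminus\{r\}}.
\]
The proof of \eqref{eq:sum}, with $x_T$ in place of $A_T$, shows that
$w_{[C]}=\sum_{T\subseteq C}w_T$. We claim that the series
$\cG_{S,V}=\av{w_Sy_V+x_Sw_{[V]}}$ satisfy
\begin{equation}\label{eq:G}
\cG_{S,V}-f(S)\cA_{S,V}=t^{\abs S}\sum_{T\subseteq U}\cG_{T,S}.
\end{equation}
This suffices. Indeed, the sums of $t^{\abs A}\sum_{i\geq0}f(S_i)$ obey the same
recurrence, and both families vanish at $(\varnothing,\varnothing)$. Taking
$V=\varnothing$ then gives $t\cM_S-(1+t)\cJ_S=\av{w_S}=\cW_S-j(S)\cA_S$, and
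summing over subsets gives
$t\cM_{[S]}-(1+t)\cJ_{[S]}=\av{w_{[S]}}=\cW_{[S]}$.

By parity, $\partial B$ is the disjoint union of $\partial S$ and $\partial U$,
so the sum in \eqref{eq:G} equals $\av{w_{[U]}y_S+y_Uw_{[S]}}=\av{w_{[B]}}$.
Applying \eqref{eq:remove} with $T=S$ to the left-hand side, we reduce
\eqref{eq:G} to
\begin{equation}\label{eq:match}
\sum_{q\in\partial S}\av{(x_{q+2}-t)y_B}+\av{y_{S\cup N(S)}\,w_{[V]}}
=\sum_{r\in\partial B}\av{x_rx_{r+2}\,y_{B\setminus\{r\}}}.
\end{equation}
The factor $y_{S\cup N(S)}$ kills the terms of $w_{[V]}$ in which $r$ or $r+2$
lies in $N(S)$. What is left is the part of the right-hand side with
$r\in\partial U\setminus N(S)$.

As in Lemma~\ref{lem:W}, each of the other $r\in\partial B$ equals $q$ or $q+1$
for a unique $q\in\partial S$. Fix $q\in\partial S$. By \eqref{eq:remove}, and
since $q+2$ and $q+3$ are never both occupied,
\[
\av{x_{q+2}y_B}=t\av{y_{B\cup\{q+2\}\cup N(\{q+2\})}}
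=t\av{y_B}+\sum_{r\in\{q,q+1\}\cap\partial B}t\av{x_{r+2}y_B}.
\]
For each $r$ in this sum, $x_{r+2}y_B\neq0$ already excludes particles at $r-1$
and $r+1$. Thus \eqref{eq:remove} with $T=\{r\}$ gives
$t\av{x_{r+2}y_B}=\av{x_rx_{r+2}\,y_{B\setminus\{r\}}}$. This accounts for the
remaining terms of \eqref{eq:match}.
\end{proof}

\section{Example: single-source animals on the full lattice}\label{sec:example}

Take $Q=\bZ$ and $S=\{0\}$ on the square lattice, and drop the subscripts. The
two perimeters coincide, and we write $P$ for their generating function. The
formula below for $L$ is Bousquet-M\'elou's, and the one for $P$ is Conway's
conjecture.

\begin{corollary}
With $R=\sqrt{1+t}\,(1-3t)^{3/2}$, we have
\begin{align*}
L=t(1+t)J&=\frac12\biggl(1-\frac{1-4t+t^2+4t^3}R\biggr),\\
P&=\frac1{2t(1+t)}\biggl(\frac{1-3t+2t^2+t^3-3t^4}R-1-t-t^2\biggr).
\end{align*}
\end{corollary}

\begin{proof}
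Here $M=tA'$, $j(S)=0$ and $W=A_{\{0,2\}}$. By translation invariance,
\eqref{eq:row} reads $A=t(1+2A+W)$. Theorem~\ref{thm:square} therefore gives
\[
L=t(1+t)J=t^3A'+t(1+2A)-A,\qquad P=A+tA'-J.
\]
The area generating function is known \cite{dhar82,bousquet}: it satisfies
$1+2A=\sqrt{(1+t)/(1-3t)}$. Hence $1+2A=(1+t)(1-3t)/R$ and $A'=1/R$, and
substituting these values gives the result.
\end{proof}

The first terms are $J=t^3+5t^4+21t^5+\dotsb$ and
$P=2t+6t^2+19t^3+60t^4+\dotsb$. The other consequences of Theorems
\ref{thm:square} and~\ref{thm:triangular}, including the asymptotic estimates
and the perimeter in strips, are derived in \cite[Sections 5 and~6]{bacher}.

\end{document}
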